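\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dC}{d_{\cC}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Hilbert domains in arbitrary normed spaces]{Quasi-isometric embeddings of Hilbert domains into arbitrary normed vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every normed vector space, which plane Hilbert domains embed into it quasi-isometrically. In all dimensions, we show that a Hilbert domain which embeds into a superreflexive space is nearly a polytope, with a sharp estimate. We also exhibit a five-dimensional Hilbert domain which does not embed into $L^1$.
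\end{abstract}

\maketitle

\section{Introduction}

Let $\cC$ be a non-empty bounded open convex subset of $\RR^m$. If a chord of $\cC$ with endpoints $a,b$ carries the points $a,p,q,b$ in this order, set
$$
\dC(p,q)=\frac12\ln\frac{|q-a|\,|p-b|}{|p-a|\,|q-b|}.
$$
The metric space $(\cC,\dC)$ is called a \emph{Hilbert domain}. It is proper, its affine segments are geodesics, and projective transformations preserve its metric. We shall mostly work with Birkhoff's formula
\begin{equation}\label{equ:birkhoff}
\dC(p,q)=\frac12\sup_{\psi,\chi}\ \ln\frac{\psi(p)\chi(q)}{\psi(q)\chi(p)},
\end{equation}
where $\psi$ and $\chi$ range over the affine functions that are positive on $\cC$. The choice $\chi=1$ gives
\begin{equation}\label{equ:harnack}
\psi(p)\leq e^{2\dC(p,q)}\,\psi(q).
\end{equation}

\begin{definition}
A map $f$ from a metric space $(S,d)$ to a normed vector space $V$ is an \emph{$(A,B)$-embedding}, where $A\geq1$ and $B\geq0$, if
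$$
d(p,q)/A-B\leq\norm{f(p)-f(q)}\leq A\,d(p,q)+B\qquad(p,q\in S).
$$
We say that $S$ \emph{embeds} into $V$ if there is such a map for some $A$ and $B$.
\end{definition}

Foertsch and Karlsson \cite{FK} proved that simplices are the only Hilbert domains isometric to normed spaces. For embeddings into spaces of finite dimension, the picture is given by the next two results.

\begin{theorem}[\cite{CVV} for $m=2$; \cite{Ber}, \cite{Ver08}]\label{thm:polytope}
The interior of a convex polytope in $\RR^m$, with its Hilbert metric, is bi-Lipschitz equivalent to Euclidean $m$-space.
\end{theorem}

\begin{theorem}[Colbois and Verovic \cite{CV}]\label{thm:CV}
If a Hilbert domain embeds into a finite-dimensional normed space, then its closure is a polytope.
\end{theorem}

Vernicos \cite{Ver13} later obtained the same conclusion when balls of radius $R$ have volume $O(R^m)$; see also \cite{VW} and the survey \cite{Ver14}. The hypothesis $\dim V<\infty$ is left implicit in \cite{CV}, where it enters through the compactness of the unit ball. It cannot simply be dropped, since $\ell^\infty$ contains every separable metric space isometrically. Less is known about infinite-dimensional targets. Plane Hilbert domains embed isometrically into $L^1$ by Alexander's Crofton formula \cite{Ale}, and coarsely into Hilbert space by a theorem of Mineyama and Oguni \cite{MO}. On the other hand, Bourgain \cite{Bou} showed that the hyperbolic plane does not embed into Hilbert space.

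\medskip

We ask what becomes of Theorem~\ref{thm:CV} when $V$ is arbitrary. Call $V$ \emph{superreflexive} if its completion has an equivalent uniformly convex norm; this agrees with James's definition by \cite{Enf}. Let $(T_n,\delta)$ be the complete binary tree of depth $n$ with its graph metric. We say that $\cC$ \emph{contains binary trees} if there is a constant $D$ such that, for every $n$, some number $r\geq n$ and some map $h:T_n\to\cC$ satisfy
$$
r\,\delta(s,s')\leq\dC(h(s),h(s'))\leq Dr\,\delta(s,s')\qquad(s,s'\in T_n).
$$
In the plane we obtain a complete answer.

\begin{theorem}\label{thm:plane}
Let $\cC$ be a Hilbert domain in $\RR^2$ and let $V$ be a normed vector space of dimension at least $2$.
\begin{enumerate}[\upshape(i)]
\item If $V$ is finite-dimensional, then $\cC$ embeds into $V$ if and only if $\overline\cC$ is a polygon.
\item If $V$ is infinite-dimensional and superreflexive, then $\cC$ embeds into $V$ if and only if $\cC$ does not contain binary trees.
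\item If $V$ is not superreflexive, then $\cC$ embeds into $V$.
\end{enumerate}
\end{theorem}

Part (i) only restates Theorems~\ref{thm:polytope} and~\ref{thm:CV}. The proof of (ii) also translates the presence of binary trees into an explicit condition on $\partial\cC$ (Definition~\ref{def:branching}). For metric trees in place of Hilbert domains, the analogue of (ii) is due to Lee, Naor and Peres \cite{LNP}.

\medskip

Our second result holds in every dimension. Let $\nu_\cC(\eps)$ be the least number of vertices of a polytope contained in $\overline\cC$ and within Hausdorff distance $\eps$ of it. This function is bounded exactly when $\overline\cC$ is a polytope, and it has order $\eps^{-(m-1)/2}$ for a ball.

\begin{theorem}\label{thm:approx}
Let $m\geq2$ and let $V$ be a normed vector space.
\begin{enumerate}[\upshape(i)]
\item If $V$ is superreflexive and a Hilbert domain $\cC\subset\RR^m$ embeds into $V$, then there is $\theta<1$ such that $\ln\nu_\cC(\eps)\leq(\ln(1/\eps))^\theta$ for all small $\eps$.
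\item If $V$ is infinite-dimensional, then for every $\theta<1$ there is a Hilbert domain $\cC\subset\RR^m$ which embeds into $V$ and satisfies $\ln\nu_\cC(\eps)\geq(\ln(1/\eps))^\theta$ for all small $\eps$.
\end{enumerate}
\end{theorem}

Thus the conclusion of Theorem~\ref{thm:CV} fails for every infinite-dimensional $V$, and (i) is a sharp substitute for it. For tame domains the original conclusion survives.

\begin{corollary}\label{cor:semialgebraic}
If a semialgebraic Hilbert domain embeds into a superreflexive space, then its closure is a polytope.
\end{corollary}

One would like Theorem~\ref{thm:plane} to hold in all dimensions. Our last result shows that it does not, since $L^1$ is not superreflexive.

\begin{theorem}\label{thm:L1}
The five-dimensional Hilbert domain of positive definite real symmetric $3\times3$ matrices of trace $1$ does not embed into $L^1$. Consequently, part \textup{(iii)} of Theorem~\ref{thm:plane} is false in $\RR^m$ for every $m\geq5$.
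\end{theorem}

This domain is bi-Lipschitz equivalent to $\mathrm{SL}_3(\RR)/\mathrm{SO}(3)$, which therefore embeds neither into $L^1$ nor into a finite product of trees. The nearest earlier result that we know is Haettel's theorem \cite{Hae} that higher rank lattices are not coarse median.

We do not obtain a full classification for $m\geq3$. We leave open whether (iii) holds for $m=3,4$, and whether the absence of binary trees is sufficient in (ii) for $m\geq3$.

\section{Proof of Theorem \ref{thm:plane}}\label{sec:plane}

We rely on four results from Banach space theory.

\begin{theorem}\label{thm:tools}
Let $V$ be a Banach space.
\begin{enumerate}[\upshape(a)]
\item \textup{(Ostrovskii \cite{Ost})} A metric space whose balls are finite admits a bi-Lipschitz embedding into $V$ if its finite subsets do so with uniformly bounded distortion.
\item \textup{(Dvoretzky \cite{Dvo})} If $\dim V=\infty$, every finite-dimensional Euclidean space embeds linearly into $V$ with distortion at most $2$.
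\item \textup{(Bourgain \cite{Bou})} If $V$ is superreflexive, the trees $T_n$ have no bi-Lipschitz embeddings into $V$ with uniformly bounded distortion.
\item \textup{(James \cite{Jam})} If $V$ is not superreflexive, then for every $n$ there are vectors $v_1,\dots,v_n$ and linear forms $g_1,\dots,g_n$, all of norm at most $1$, with $g_k(v_i)=1/2$ for $k\leq i$ and $g_k(v_i)=0$ for $k>i$.
\end{enumerate}
\end{theorem}

A map into the completion of $V$ can be moved into $V$ by a bounded amount, so we always assume that $V$ is complete. Applying (a) to a maximal $(2AB+1)$-separated subset of $\cC$ gives the following principle:
\begin{equation}\label{equ:finite}
\begin{gathered}
\text{if, for fixed $A,B$, all finite subsets of $\cC$ have}\\
\text{$(A,B)$-embeddings into $V$, then $\cC$ embeds into $V$.}
\end{gathered}
\end{equation}

We begin with the non-superreflexive case, using James's vectors as Bourgain did for trees.

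\begin{proposition}\label{prop:james}
Every plane Hilbert domain embeds into every Banach space that is not superreflexive.
\end{proposition}

\begin{proof}
Assume $0\in\cC$ and let $X\subset\cC$ be finite. The supporting lines of $\cC$ are the zero sets of the functions $\psi_\xi=1-\langle\xi,\cdot\rangle$, where $\xi$ lies on the boundary of the polar body. For each pair of points of $X$, two such functions attain the supremum in \eqref{equ:birkhoff}. List all the functions so obtained as $\psi_1,\dots,\psi_n$, following the cyclic order of the points $\xi$, and put
$$
F(p)=\sum_{i=2}^n\ln\frac{\psi_i(p)}{\psi_{i-1}(p)}\;v_i .
$$

Fix $p,q\in X$ and let $h_i=\ln(\psi_i(p)/\psi_i(q))$, so that $\max h_i-\min h_i=2\dC(p,q)$. For every real $\lambda$, the inequality $\psi_\xi(p)>e^\lambda\psi_\xi(q)$ is affine in $\xi$, and hence defines a connected subset of the boundary of the polar body. The sequence $(h_i)$ therefore crosses each level at most twice, and
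$$
\norm{F(p)-F(q)}\leq\sum_{i=2}^n|h_i-h_{i-1}|\leq4\dC(p,q).
$$
Moreover $g_k(F(p)-F(q))=(h_n-h_{k-1})/2$ for $2\leq k\leq n$, which yields $\norm{F(p)-F(q)}\geq\dC(p,q)/2$. We conclude by \eqref{equ:finite}.
\end{proof}

\bigskip

For part (ii) we need a model of $\cC$. Apply a projective transformation that sends a supporting line to infinity and one of its contact points to the vertical direction. Then $\cC$ becomes the interior of the epigraph of a closed convex function $u:\RR\to(-\infty,+\infty]$. It contains no line, and \eqref{equ:birkhoff} remains valid. The graph of the subdifferential,
$$
\Gamma=\{(t,p)\mid p\in\partial u(t)\},
$$
is a connected curve along which both coordinates are non-decreasing.

By an \emph{arc} we mean a compact subarc $\alpha$ of $\Gamma$ whose projections $I_1(\alpha)$ and $I_2(\alpha)$ on the two axes both have positive length. Write $\alpha\vee\beta$ for the smallest arc containing $\alpha$ and $\beta$, and set
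\begin{gather*}
a(\alpha)=|I_1(\alpha)|\,|I_2(\alpha)|,\qquad H(\alpha)=-\log_2a(\alpha),\\
\rho(\alpha,\beta)=H(\alpha)+H(\beta)-2H(\alpha\vee\beta).
\end{gather*}
Finally let $x(\alpha)=(t,u(t)+a(\alpha))\in\cC$, where $t$ is the midpoint of $I_1(\alpha)$.

\begin{proposition}\label{prop:model}
The map $x$ is onto $\cC$, and $d=\dC(x(\alpha),x(\beta))$ satisfies
$$
d-4\leq\rho(\alpha,\beta)\leq12d+10 .
$$
\end{proposition}

\begin{proof}
Let $(t,u(t)+h)\in\cC$. Since $u$ is not an affine function on $\RR$, the convex function $s\mapsto u(t+s)+u(t-s)-\frac h2\ln s$ tends to $+\infty$ at both ends of $(0,\infty)$. At a minimum point $s$ there are $p_\pm\in\partial u(t\pm s)$ with $2s(p_+-p_-)=h$. The arc from $(t-s,p_-)$ to $(t+s,p_+)$ is mapped to the given point. So $x$ is onto.

Let $\gamma=\alpha\vee\beta$. The affine maps $(t,y)\mapsto(c_1t+c_2,\,c_3y+c_4t+c_5)$ with $c_1,c_3>0$ preserve $\dC$ and $\rho$ and commute with the construction of $x$. We may thus assume that $\gamma$ runs from $(0,0)$ to $(1,1)$. Then $a(\gamma)=1$, and $u$ is non-decreasing and $1$-Lipschitz on $[0,1]$.

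The open disc of radius $a(\alpha)/2$ about $x(\alpha)$ lies in $\cC$, as does the open disc of radius $1/2$ about $x(\gamma)$. Their centres are at Euclidean distance at most $2$. Hence
$$
\dC(x(\alpha),x(\gamma))\leq\tfrac12\ln\big(5(1+4/a(\alpha))\big)\leq H(\alpha)+2 .
$$
Adding the same estimate for $\beta$ gives $d\leq\rho(\alpha,\beta)+4$.

For $q=(t_q,p_q)\in\Gamma$, the function $\psi_q(t,y)=y-u(t_q)-p_q(t-t_q)$ is positive on $\cC$. We have $\psi_q(x(\alpha))\geq a(\alpha)$ for all $q$, and $\psi_q(x(\alpha))\leq2a(\alpha)$ for $q\in\alpha$. With $E=e^{2d}$, inequality \eqref{equ:harnack} gives
\begin{equation}\label{equ:areas}
a(\beta)\leq\psi_q(x(\beta))\leq2E\,a(\alpha)\qquad(q\in\alpha),
\end{equation}
and likewise with $\alpha$ and $\beta$ exchanged.

We claim that $8E(a(\alpha)+a(\beta))\geq1$. This is clear if one arc contains the other, so assume $(0,0)\in\alpha$ and $(1,1)\in\beta$. Let $w,w'$ be the lengths of $I_1(\alpha),I_1(\beta)$, and let $t,t'$ be their midpoints. If $w+w'>3/2$, then $w,w'>1/2$ and $\alpha\cup\beta=\gamma$, whence $a(\alpha)+a(\beta)\geq1/2$. Otherwise $t'-t\geq1/4$. Adding the inequalities
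$$
\psi_{(0,0)}(x(\beta))\geq u(t')-u(t),\qquad\psi_{(1,1)}(x(\alpha))\geq u(t)-u(t')+t'-t
$$
and using \eqref{equ:areas} proves the claim.

By the claim and \eqref{equ:areas}, both $a(\alpha)$ and $a(\beta)$ are at least $1/(24E^2)$. Therefore $\rho(\alpha,\beta)\leq2\log_2(24E^2)\leq12d+10$.
\end{proof}

\bigskip

A \emph{binary} (resp.\ \emph{ternary}) \emph{family} of depth $n$ consists of arcs $\alpha_s$, indexed by the words $s$ of length at most $n$ in the letters $0,1$ (resp.\ $0,1,2$), such that the children $\alpha_{si}$ of $\alpha_s$ are subarcs of $\alpha_s$ with disjoint interiors, numbered from left to right. The \emph{gain} from an arc $\alpha$ to a subarc $\beta$ is $H(\beta)-H(\alpha)\geq0$.

\begin{definition}\label{def:branching}
The curve $\Gamma$ is \emph{branching} if, for every $n$, there are $R\geq1$ and a ternary family of depth $n$ in which every gain from a parent to a child lies in $[R,2R]$.
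\end{definition}

This property is unaffected by rescaling or exchanging the two axes.

\begin{proposition}\label{prop:trees}
If $\Gamma$ is branching, then $\cC$ contains binary trees.
\end{proposition}

\begin{proof}
Take a family as in Definition~\ref{def:branching}, of depth $kn$ with $k=28n$. Let $s,s'$ be words in the letters $0,2$, at distance $\Delta$ in the tree of words, with longest common prefix $c$. The arc $\alpha_s\vee\alpha_{s'}$ lies in $\alpha_c$, and it either equals $\alpha_c$ or contains $\alpha_{c1}$. Hence
$$
R(\Delta-4)\leq\rho(\alpha_s,\alpha_{s'})\leq2R\Delta .
$$
Identify $T_n$ with the words of length at most $n$ in $0,2$. Repeating each letter $k$ times multiplies distances by $k$. By Proposition~\ref{prop:model}, the resulting map $T_n\to\cC$ has the required property with $r=Rk/24$ and $D=72$.
\end{proof}

In the absence of branching, gains grow faster than linearly.

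\begin{proposition}\label{prop:superlinear}
Suppose that $\Gamma$ is not branching. For every $\Lambda>0$ there is an integer $D\geq1$ with the following property. If all parent-to-child gains in a binary family of depth $D$ are at least $r\geq1$, then the gain from the root to some leaf exceeds $\Lambda Dr$.
\end{proposition}

\begin{proof}
Choose $n\geq2$ for which Definition~\ref{def:branching} fails. Let $m_0=1$ and $m_{j+1}=n(m_j+2)$, so that $m_j\leq5n^j$. Choose $k\geq1$ with $(1+1/n)^k\geq5\Lambda$, and set $D=m_k$.

Consider a family as in the statement. For each arc having at least $m_j$ generations below it, take the largest gain to a descendant $m_j$ generations down. Let $M_j\geq r$ be the least of these numbers.

Suppose that $M_{j+1}\leq(n+1)M_j$ for some $j<k$, and start from an arc realizing $M_{j+1}$. Select three of its four grandchildren. Below each of them, select a descendant $m_j$ generations further down with gain at least $M_j$. Repeat this from each of the three new arcs, for $n$ rounds in all. We obtain a ternary family of depth $n$ in which each parent-to-child gain is at least $M_j$ and each root-to-leaf gain is at most $(n+1)M_j$. All parent-to-child gains then lie in $[M_j,2M_j]$, contrary to the choice of $n$.

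Hence $M_k>(n+1)^kr\geq\Lambda Dr$.
\end{proof}

\bigskip

The embedding into Hilbert space will be built from colourings of dyadic intervals. Colouring a tree by monotone paths in order to embed it is an idea of \cite{Mat} and \cite{LNP}, and the rank used below is the classical Strahler number. Here only some paths of the dyadic tree can be controlled, and the others will require a second colouring.

Fix an arc $\Gamma_0$ with $|I_1(\Gamma_0)|\leq1$. Let $\mu$ be the projection on the first axis of the measure $dp$ on $\Gamma_0$. Every arc $\alpha\subset\Gamma_0$ satisfies
\begin{equation}\label{equ:mass}
\mu(\operatorname{int}I_1(\alpha))\leq|I_2(\alpha)|\leq\mu(I_1(\alpha)).
\end{equation}
For $g\in\{0,1/3\}$, the \emph{grid} $g$ consists of the intervals $g+[i2^{-k},(i+1)2^{-k})$, where $i\in\ZZ$ and the \emph{level} $k$ is a non-negative integer. A \emph{chain} is a decreasing sequence $J_k\supset J_{k+1}\supset\dots\supset J_{k'}$ of grid intervals of consecutive levels.

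\begin{proposition}\label{prop:colouring}
Suppose that $\Gamma$ is not branching, and let $N=2000$. There is an integer $K$, independent of $\Gamma_0$ and of the scaling of the axes, such that for each grid and each $\rho_1>0$ the grid intervals can be coloured as follows.
\begin{enumerate}[\upshape(a)]
\item Two intervals of the same colour are nested.
\item Let $NK\leq\rho\leq\rho_1$, and let $J_k\supset\dots\supset J_{k'}$ be a chain with $k'-k\leq2\rho$ and $\mu(J_{k'})\geq2^{-2\rho}\mu(J_k)>0$. After at most $6\rho/N$ of its members are discarded, the others use at most $2NK^2$ colours.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $D$ from Proposition~\ref{prop:superlinear} with $\Lambda=4N(N+1)$. Put $K=4ND$ and $r_j=K^j$. A \emph{$j$-interval} is a grid interval whose level is divisible by $r_j$. Its \emph{$j$-children} are its subintervals lying $r_j$ levels lower.

\smallskip
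\emph{Ranks.} Let $W$ be a $(j+1)$-interval. Call a $j$-interval $J\subset W$ \emph{admissible} for $W$ if it lies at most $r_{j+1}$ levels below $W$, and if $\mu(J)>0$ and $\mu(J)\geq2^{-Nr_{j+1}}\mu(W)$. Its \emph{rank} is the largest depth of a complete binary tree of admissible intervals contained in $J$, in which the two children of each member are disjoint subintervals of it.

All ranks are at most $D+1$. Indeed, in such a tree of depth $D+2$, one of the four grandchildren of the root contains neither endpoint of $I_1(\Gamma_0)$. Having positive mass, it lies in the interior of $I_1(\Gamma_0)$. For this interval and each of its descendants $J$, the closure of the part of $\Gamma$ above $J$ is an arc $\alpha$ with $a(\alpha)=|J|\,\mu(J)$. These arcs form a binary family of depth $D$. Its parent-to-child gains are at least $r_j$, and its root-to-leaf gains are at most $(N+1)r_{j+1}=\Lambda Dr_j$. This contradicts Proposition~\ref{prop:superlinear}.

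\smallskip
\emph{Colours.} Choose $j_0$ with $r_{j_0}\geq\rho_1$. By downward induction on $j\leq j_0$, we give each $j$-interval $J$ a preferred $j$-child $P_j(J)$. For $j=j_0$ the choice is arbitrary. For $j<j_0$, let $W$ be the smallest $(j+1)$-interval containing $J$. If $J\supset P_{j+1}(W)$, let $P_j(J)$ be the $j$-child that contains $P_{j+1}(W)$. Otherwise choose a $j$-child of largest rank among those admissible for $W$, or any $j$-child if none is admissible.

By construction $P_{j+1}(W)=P_j^K(W)$, and so $P_j(J)=P_0^{r_j}(J)$. The colours are the classes of the equivalence relation generated by $J\sim P_0(J)$. Since $P_0$ is injective, (a) holds. Moreover, the chain from $J$ to $P_j(J)$ has a single colour.

\smallskip
\emph{Proof of \textup{(b)}.} Choose $j\geq0$ with $r_{j+1}\leq\rho/N<r_{j+2}$; then $j<j_0$. Cut the chain at its $(j+1)$-intervals into \emph{windows} of $r_{j+1}$ levels. Discard the incomplete pieces at the two ends, which have at most $2\rho/N$ members together. Discard also each window across which the mass is divided by more than $2^{Nr_{j+1}}$. By hypothesis, this removes at most $2\rho/N$ further members.

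A remaining window, with top $W$, consists of $K$ steps from a $j$-interval $J$ to a $j$-child $J'$, all admissible for $W$. Call a step \emph{wrong} if $J'\neq P_j(J)$. At most one wrong step has $J\supset P_{j+1}(W)$. At any other wrong step, $J$ contains the disjoint admissible intervals $J'$ and $P_j(J)$, and the rank of the second is at least that of the first. Thus the rank of $J$ exceeds that of $J'$. Ranks never increase along the window, so it has at most $D+2\leq K/N$ wrong steps. Discarding all wrong steps removes at most $2\rho/N$ members.

Each remaining step has one colour, and there are at most $2\rho/r_j\leq2NK^2$ of them.
\end{proof}

We come to the central step of the proof.

\begin{proposition}\label{prop:hilbert}
If $\Gamma$ is not branching, there are $A$ and $B$ such that every finite subset of $\cC$ has an $(A,B)$-embedding into Hilbert space.
\end{proposition}

\begin{proof}
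By Proposition~\ref{prop:model}, it is enough to map any finite set $\mathcal A$ of arcs to Hilbert space so that distances are comparable to $\rho$, up to multiplicative and additive constants independent of $\mathcal A$. Let $\Gamma_0$ contain all these arcs, rescale the first axis so that $|I_1(\Gamma_0)|\leq1$, and let $\rho_1$ exceed all values of $\rho$ on $\mathcal A$.

\smallskip
\emph{The map.} For each grid we use two colourings. The first is that of Proposition~\ref{prop:colouring}. For the second, call $J=[b,c)$ \emph{right-sided} if
$$
\mu([b-s,b))\leq\mu(J)<\mu([c,c+s))\quad\text{for some }s>0,
$$
and \emph{left-sided} if $\mu([c,c+s))\leq\mu(J)<\mu([b-s,b))$ for some $s>0$. By monotonicity in $s$, no interval is both. The second colouring has two colours, according to whether $J$ is right-sided or not.

For $\alpha\in\mathcal A$, let $k(\alpha)=\lfloor-\log_2|I_1(\alpha)|\rfloor$. The interval $I_1(\alpha)$ meets at most two intervals of level $k(\alpha)$ in each grid. By \eqref{equ:mass}, we can choose $t(\alpha)\in I_1(\alpha)$ so that, in both grids, the interval of level $k(\alpha)$ containing $t(\alpha)$ has mass at least $|I_2(\alpha)|/4$.

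In the grid $g$, let $J_k(t)$ be the interval of level $k$ containing $t$, and let
$$
\varphi_k(t)=\operatorname{dist}(2^k(t-g),\ZZ)\leq1/2 .
$$
The two values of $\varphi_k(t)$ given by the two grids add up to at least $1/3$. Given a colouring $\kappa$, take orthonormal vectors $e_i$ indexed by the colours, and put
$$
F_\kappa(\alpha)=\sum_{k=0}^{k(\alpha)}\varphi_k(t(\alpha))\,e_{\kappa(J_k(t(\alpha)))} .
$$
Our map is the orthogonal sum of ten components: the function $\log_2|I_1(\alpha)|$, the four maps $F_\kappa$, and the five analogous components obtained by exchanging the axes.

\smallskip
\emph{Upper bound.} Let $\alpha,\beta\in\mathcal A$. Put $\gamma=\alpha\vee\beta$, $k_0=k(\gamma)$ and $\rho=\rho(\alpha,\beta)$. For $i=1,2$ let $\ell_i(\alpha)=\log_2(|I_i(\gamma)|/|I_i(\alpha)|)$, and define $\ell_i(\beta)$ similarly. These four numbers are non-negative and their sum is $\rho$. Also $|k(\alpha)-k_0-\ell_1(\alpha)|<1$, and likewise for $\beta$.

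The function $t\mapsto\varphi_k(t)e_{\kappa(J_k(t))}$ is $2^k$-Lipschitz, because $\varphi_k$ vanishes at the endpoints of the intervals of level $k$. As $|t(\alpha)-t(\beta)|\leq2^{-k_0}$, the terms with $k\leq k_0$ contribute at most $2$ to $\norm{F_\kappa(\alpha)-F_\kappa(\beta)}$. The other terms contribute at most $\rho/2+1$. The logarithmic components differ by at most $\rho$. This proves the upper bound.

\smallskip
\emph{Lower bound.} We may assume that $\rho\geq NK$ and, by symmetry, that $\ell_1(\alpha)+\ell_1(\beta)\geq\rho/2$. If one of these two numbers is less than $\rho/8$, then the values of $\log_2|I_1|$ differ by at least $\rho/4$, and we are done.

So let both be at least $\rho/8$. Then $I_1(\alpha)$ and $I_1(\beta)$ lie at opposite ends of $I_1(\gamma)$, and each has at most an eighth of its length. Put $k_1=k_0+3$ and $s=2^{-k_1}$. Exchanging $\alpha$ and $\beta$ if necessary, we have
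\begin{equation}\label{equ:gap}
t(\beta)-t(\alpha)>3s .
\end{equation}
The \emph{left leg} is the chain of the intervals $J_k(t(\alpha))$ with $k_1\leq k\leq k(\alpha)$, and we give these intervals the \emph{weights} $\varphi_k(t(\alpha))$. The \emph{right leg} is defined in the same way from $\beta$. Each leg has between $\rho/8-3$ and $\rho$ members. Fix a grid in which the right leg has total weight at least $(\rho/8-3)/6\geq\rho/50$.

The terms with $k<k_1$ contribute at most $8$ to the norm of $F_\kappa(\beta)-F_\kappa(\alpha)$. Up to an error of $8$, the coordinate of this vector along a colour is thus the weight of that colour in the right leg minus its weight in the left leg.

The \emph{upper part} of a leg consists of the members whose mass is at least a third of the mass of its first member. The \emph{lower part} consists of the members of mass less than $|I_2(\gamma)|$. By the choice of $t(\alpha)$ and $t(\beta)$, all masses in the legs are at least $2^{-\rho-2}|I_2(\gamma)|$. Hence each of these four parts, if non-empty, is a chain to which Proposition~\ref{prop:colouring}(b) applies.

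Suppose first that one of the four parts has weight at least $\rho/250$. Its discarded members weigh at most $3\rho/N\leq\rho/500$. So some colour of the first colouring has weight at least $\rho/(1000NK^2)$ in that leg. This colour does not occur in the other leg, since by \eqref{equ:gap} intervals from different legs are disjoint. The lower bound follows.

Suppose now that all four parts weigh less than $\rho/250$. Let $J=[b,c)$ be a member of the right leg that lies in neither of its two parts. By \eqref{equ:gap} we have $[b-s,b)\subset(t(\alpha),t(\beta))$, and so \eqref{equ:mass} gives
$$
\mu([b-s,b))\leq|I_2(\gamma)|\leq\mu(J).
$$
The first member of the leg lies in $[b-s,c+s)$ and has mass greater than $3\mu(J)$. Hence $\mu([c,c+s))>\mu(J)$, and $J$ is right-sided. In the same way, each member of the left leg outside its two parts is left-sided. For the second colouring, the coordinate along the colour ``right-sided'' is therefore at least
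$$
\frac{\rho}{50}-4\cdot\frac{\rho}{250}-8=\frac\rho{250}-8 .
$$
This proves the lower bound in the last case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Part (i) follows from Theorems~\ref{thm:polytope} and~\ref{thm:CV}, and part (iii) is Proposition~\ref{prop:james}.

Let $V$ be infinite-dimensional and superreflexive. If $\cC$ contains binary trees and has an $(A,B)$-embedding into $V$, then $T_n$ embeds into $V$ with distortion at most $4A^2D$ for all $n\geq2AB$. This contradicts Theorem~\ref{thm:tools}(c).

If $\cC$ does not contain binary trees, then $\Gamma$ is not branching, by Proposition~\ref{prop:trees}. Proposition~\ref{prop:hilbert}, Theorem~\ref{thm:tools}(b) and \eqref{equ:finite} then show that $\cC$ embeds into $V$.
\end{proof}

In particular, $\cC$ contains binary trees if and only if $\Gamma$ is branching, whichever projective chart is used to define $\Gamma$.

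\section{Proof of Theorem \ref{thm:approx}}

Let $Z$ be a maximal $1$-separated subset of a Hilbert domain $\cC\subset\RR^m$. Let $\cN(R)$ be the supremum of the number of points of $Z$ in a closed ball of radius $R$.

This supremum is finite, a fact which goes back to \cite{CVer}. Indeed, by \eqref{equ:birkhoff} the Finsler norm of a vector $v$ at $p$ is
$$
\frac12\sup_\psi\frac{d\psi(v)}{\psi(p)}+\frac12\sup_\chi\frac{-d\chi(v)}{\chi(p)},
$$
where both suprema are non-negative. By \eqref{equ:harnack}, on a ball of radius $R$ this norm stays within a factor $e^{2R}$ of its value at the centre. Balls are convex, so a volume comparison bounds $\cN(R)$ in terms of $m$ and $R$.

The next result combines a counting argument with the classical search for approximate midpoints. For a related obstruction in graphs with positive Cheeger constant, see \cite{BS}.

\begin{proposition}\label{prop:growth}
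If $\cC$ embeds into a superreflexive space, there are $c>0$ and $\theta<1$ such that $\ln\cN(R)\leq cR^\theta$ for all $R\geq1$.
\end{proposition}

\begin{proof}
Let $f$ be an $(A,B)$-embedding into a uniformly convex space. Choose $k$ so large that vectors $v,w$ in the unit ball with $\norm{v+w}/2\geq1-40A^2/k$ satisfy $\norm{v-w}\leq1/(20A^2)$. In what follows, $R$ exceeds a threshold $R_0$ that depends only on $A$, $B$ and $k$.

Let $\sigma:[0,R]\to\cC$ be $1$-Lipschitz. We claim that one of the dyadic subintervals $[s-r,s+r]$ of $[0,R]$ with $r\geq2^{-k}R$ satisfies
\begin{equation}\label{equ:midpoint}
\norm{f(\sigma(s+r))-2f(\sigma(s))+f(\sigma(s-r))}\leq\frac r{10A}.
\end{equation}
Let $L_j$ be the largest norm of an increment of $f\circ\sigma$ over a dyadic interval of length $2^{-j}R$, divided by that length. Then $L_0\leq\dots\leq L_k\leq2A$, and so $L_{j+1}-L_j\leq2A/k$ for some $j<k$. Take an interval $[s-r,s+r]$ realizing $L_j$, and let $v,w$ be the increments over its halves. Their norms are at most $L_{j+1}r$, and $\norm{v+w}=2L_jr$. If $L_{j+1}\leq1/(20A)$, then \eqref{equ:midpoint} is immediate. Otherwise $L_j/L_{j+1}\geq1-40A^2/k$, and \eqref{equ:midpoint} follows from the choice of $k$.

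Fix $p\in\cC$. For each $q\in Z$ with $\dC(p,q)\leq R$, apply the claim to the segment from $p$ to $q$, run at constant speed. Choose $z_1,z_2,z_3\in Z$ within distance $1$ of $\sigma(s-r)$, $\sigma(s)$ and $\sigma(s+r)$. There are fewer than $2^k$ possible pairs $(s,r)$. Given the pair, there are at most $\cN(s-r+1)$ choices for $z_1$, and then at most $\cN(r+2)$ for $z_2$.

By \eqref{equ:midpoint}, the point $f(z_3)$ is within $r/(10A)+4(A+B)$ of $2f(z_2)-f(z_1)$. Any two candidates for $z_3$ are therefore at distance at most $r/5+A(8A+9B)\leq r/2$. This leaves at most $\cN(r/2)$ choices for $z_3$, and then at most $\cN(R-s-r+1)$ for $q$.

The four radii add up to $R-r/2+4\leq(1-\eta)R$, where $\eta=2^{-k-2}$. Thus, for $R\geq R_0$,
$$
\ln\cN(R)\leq k+\max\Big\{\sum_{i=1}^4\ln\cN(R_i)\ \Big|\ R_i\geq1,\ \sum_{i=1}^4R_i\leq(1-\eta)R\Big\}.
$$
Choose $\theta\in(0,1)$ with $\lambda=4^{1-\theta}(1-\eta)^\theta<1$. Concavity gives $\sum R_i^\theta\leq\lambda R^\theta$. Choose $c\geq k/(1-\lambda)$ so that the desired bound holds on $[1,R_0]$. By induction on $i$, it then holds on $[1,(1-\eta)^{-i}R_0]$ for every $i$.
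\end{proof}

We turn to the examples. Fix an integer $b\geq3$, and let $S$ be the set of positive integers whose expansion in base $b$ omits the digit $b-1$. With $\tau=\ln(b-1)/\ln b$, the set $S\cap[1,k]$ has at least $k^\tau/b$ elements. Moreover,
\begin{equation}\label{equ:porous}
\begin{gathered}
\text{every interval of length $L\geq2b$ contains}\\
\text{an interval of length $L/(2b^2)$ that misses $S$.}
\end{gathered}
\end{equation}
To see this, choose $i\geq1$ with $2b^i\leq L<2b^{i+1}$. The interval contains a block $[jb^i,(j+1)b^i)$, and the last $b$-th of this block misses $S$.

Let $E$ be the set of sums $\sum_{k\in S}\omega_k8^{-k}$ with $\omega_k\in\{0,1\}$. Let $u$ be a primitive of the non-decreasing function that equals $0$ for $t<0$ and $\max(E\cap[0,t])$ for $t\geq0$. Let $\cC_b$ be a bounded projective image of the open epigraph of $u$.

\begin{proposition}\label{prop:example}
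The domain $\cC_b$ embeds into Hilbert space. There is $c>0$ such that $\ln\nu_{\cC_b}(\eps)\geq c(\ln(1/\eps))^\tau$ for all small $\eps$.
\end{proposition}

\begin{proof}
The curve $\Gamma$ of $u$ contains $\Delta=\{(e,e)\mid e\in E\}$. The components of $\Gamma\smallsetminus\Delta$ are two horizontal rays and, above each gap of $E$, a horizontal segment followed by a vertical one. An arc inside a component must have the corner of that component in its interior. Consequently, an arc that contains two arcs with disjoint interiors meets $\Delta$.

Consider a family as in Definition~\ref{def:branching}, and a word $s$ of length at most $n-2$. The arcs $\alpha_{s0}$ and $\alpha_{s2}$ contain points $(e,e)$ and $(e',e')$ of $\Delta$, whence
$$
a(\alpha_{s1})\leq(e'-e)^2\leq a(\alpha_s).
$$
If the expansions of $e$ and $e'$ first differ at $k\in S$, then $8^k(e'-e)\in[6/7,8/7]$. So the interval $[H(\alpha_s),H(\alpha_{s1})]$ comes within distance $1$ of $6S$. Taking $s=\varnothing,1,11,\dots$ gives $n-1$ such intervals, placed end to end, with lengths in $[R,2R]$. Their union has length at least $(n-1)R$, and each of its subintervals of length $7R$ meets $6S$. For $n>14b^2$ this contradicts \eqref{equ:porous}. Thus $\Gamma$ is not branching, and $\cC_b$ embeds into Hilbert space by Proposition~\ref{prop:hilbert} and \eqref{equ:finite}.

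Now fix $k\in S$, and let $e$ range over the points of $E$ with $\omega_j=0$ for all $j\geq k$. The intervals $[e,e+2\cdot8^{-k}]$ are disjoint. At the midpoint of each, the derivative of $u$ jumps by at least $\frac67\,8^{-k}$. The chords of the graph of $u$ over these intervals have slopes in $[0,1]$. They therefore cut off disjoint caps of the closed epigraph, each containing a point at distance at least $64^{-k}/4$ from the line of its chord.

These caps lie in a fixed compact set, near which the projective map onto $\cC_b$ is bi-Lipschitz. So there is $c_0>0$ such that a polygon in $\overline{\cC_b}$ within Hausdorff distance $c_0\,64^{-k}$ of it has a vertex in the image of each cap. Hence
$$
\log_2\nu_{\cC_b}(c_0\,64^{-k})\geq\operatorname{card}(S\cap[1,k])-1 .
$$
Given $\eps$, apply this to the largest $k\in S$ with $c_0\,64^{-k}\geq\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
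(i) Assume $0\in\cC$, and let $0<\eta<1$. There is a constant $c_1\geq1$ such that $\dC(0,(1-\eta)\xi)\leq\frac12\ln(1/\eta)+c_1$ for all $\xi\in\partial\cC$. Let $P$ be the convex hull of the points of $Z$ within distance $\frac12\ln(1/\eta)+c_1+1$ of $0$.

Given a linear form $\lambda$ of norm $1$, let $\xi\in\partial\cC$ maximize it on $\overline\cC$. Choose $z\in Z$ within Hilbert distance $1$ of $(1-\eta)\xi$. Then $z\in P$, and \eqref{equ:harnack} applied to $\psi=\lambda(\xi)-\lambda$ gives
$$
\lambda(\xi)-\lambda(z)\leq e^2\eta\,\lambda(\xi)\leq e^2\eta\operatorname{diam}\cC,
$$
where the diameter is Euclidean. So $P$ is within Hausdorff distance $e^2\eta\operatorname{diam}\cC$ of $\overline\cC$. Proposition~\ref{prop:growth} bounds its number of vertices, and a slight increase of $\theta$ absorbs the constants.

(ii) Choose $b$ with $\tau>\theta$, and let $\cC=\cC_b\times(-1,1)^{m-2}$. The projections of a product of Hilbert domains onto its factors are $1$-Lipschitz by \eqref{equ:birkhoff}, and its slices are isometric to the factors. Its Hilbert metric thus lies between the maximum and the sum of the metrics of the factors. By Proposition~\ref{prop:example}, $\cC$ embeds into Hilbert space. By Theorem~\ref{thm:tools}(b) and \eqref{equ:finite}, it embeds into $V$. Projecting approximating polytopes onto $\RR^2$ shows that $\nu_\cC\geq\nu_{\cC_b}$, which completes the proof.
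\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:semialgebraic}]
We reduce to the plane as in \cite{CV}. By Klee's theorem \cite[Theorem~4.7]{Kle}, a convex body is a polytope if all its plane sections through a given interior point are polygons. Such a section is semialgebraic, and its Hilbert metric is induced by $\dC$. If it is not a polygon, its boundary contains an analytic arc of positive curvature. Approximating it within $\eps$ then requires at least $c\,\eps^{-1/2}$ vertices for some $c>0$, contrary to Theorem~\ref{thm:approx}(i).
\end{proof}

\section{Proof of Theorem \ref{thm:L1}}

The proof uses monotone cuts, a method due to Cheeger and Kleiner \cite{CK} and to Lee and Raghavendra \cite{LR}. It also uses averaging over an amenable group, in the spirit of \cite{AMM}. We need the following facts, for which we refer to \cite{BDK} and \cite{DL}.

\begin{theorem}\label{thm:cuts}
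The pseudometrics on a finite set that are induced by maps to $L^1$ form a closed convex cone. A pseudometric on a countable set is induced by a map to $L^1$ whenever its restrictions to finite subsets are.
\end{theorem}

Let $\cC$ be the domain of Theorem~\ref{thm:L1}. Let $G$ be the group of upper triangular real $3\times3$ matrices with positive diagonal, and let $\pi(g)=gg^T/\operatorname{tr}(gg^T)$. In terms of operator norms, \eqref{equ:birkhoff} reads
\begin{equation}\label{equ:matrices}
\dC(\pi(g),\pi(h))=\ln\big(\|g^{-1}h\|\,\|h^{-1}g\|\big).
\end{equation}
Denote the elementary matrices by $E_{ij}$, and put
$$
x=I+E_{12},\qquad y=I+E_{23},\qquad z=xyx^{-1}y^{-1}=I+E_{13}.
$$
Let $U$ be the group generated by $x$ and $y$. For $t=(t_1,t_2)$, set $\lambda_x(t)=t_1$, $\lambda_y(t)=t_2$ and $\lambda_z(t)=t_1+t_2$.

\begin{proposition}\label{prop:limit}
If $\cC$ embeds into $L^1$, there is a pseudometric $\delta$ on $U\times\QQ^2$, induced by a map to $L^1$, with the following properties.
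\begin{enumerate}[\upshape(a)]
\item There is a seminorm $|\cdot|$ on $\QQ^2$ such that $\delta((g,s),(g,t))=|t-s|$ for all $g,s,t$.
\item If $w\in\{x,y,z\}$ and $\lambda_w(t)\geq0$, then $\delta((g,t),(gw,t))=0$ for all $g$.
\item If $\lambda_z(t)<0$, then $\delta((I,t),(z,t))>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f:\cC\to L^1$ be an $(A,B)$-embedding. The solvable group $G$ carries a right-invariant mean on its bounded functions. Let $\sigma(g,h)$ be the mean of
$$
k\longmapsto\norm{f(\pi(kg))-f(\pi(kh))}.
$$
Then $\sigma$ is a left-invariant pseudometric on $G$. It lies between $d/A-B$ and $Ad+B$, where $d$ is the quantity \eqref{equ:matrices}.

Let $a(t)=\operatorname{diag}(e^{t_1+t_2},e^{t_2},1)$. Fix a non-principal ultrafilter on the positive integers, and define along it
$$
\delta((g,s),(h,t))=\lim_n\frac1n\,\sigma\big(g\,a(ns),h\,a(nt)\big).
$$
By Theorem~\ref{thm:cuts}, $\delta$ is induced by a map to $L^1$.

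The function $r\mapsto\sigma(I,a(rv))$ is even, subadditive and locally bounded. So $|v|=\lim_{r\to+\infty}\sigma(I,a(rv))/r$ exists and defines a seminorm, and (a) follows by left invariance. For $w\in\{x,y,z\}$ we have
$$
a(nt)^{-1}w\,a(nt)=I+e^{-n\lambda_w(t)}(w-I).
$$
This matrix and its inverse are bounded if $\lambda_w(t)\geq0$, and grow exponentially in $n$ otherwise. Properties (b) and (c) now follow from \eqref{equ:matrices}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L1}]
Suppose that $\cC$ embeds into $L^1$, and let $\Phi:U\times\QQ^2\to L^1(\Omega)$ induce the pseudometric $\delta$ of Proposition~\ref{prop:limit}. To $(\omega,r)\in\Omega\times\RR$ associate the \emph{cut} $S=\{p\mid\Phi(p)(\omega)>r\}$. Then $\delta(p,q)$ is the measure of the set of cuts that separate $p$ from $q$. Write $S_g=\{t\mid(g,t)\in S\}$. Since $U\times\QQ^2$ is countable, almost every cut has the following three properties for all $g\in U$.

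\smallskip
First, $S_g$ and its complement in $\QQ^2$ are closed under rational convex combinations. Indeed, by (a) the triangle inequality is an equality for three points of $\{g\}\times\QQ^2$ taken in order on a line. So almost no cut separates the middle point from both of the others.

Second, $S_g$ and its complement are open in $\QQ^2$. Indeed, by (a) the cuts that separate some two of the four points $t\pm(1/j,0)$, $t\pm(0,1/j)$ have measure $O(1/j)$. For almost every cut, these four points therefore lie on the same side for some $j$. By the first property, so do all rational points near $t$.

Third, by (b), $S_g$ and $S_{gw}$ agree on $\{\lambda_w\geq0\}$ for $w\in\{x,y,z\}$.

\smallskip
Fix such a cut. The real convex hulls of $S_g$ and of its complement are disjoint, because a solvable system of rational linear inequalities has a rational solution. By separation and openness, $S_g$ is either \emph{trivial}, that is, empty or all of $\QQ^2$, or else the set of rational points of an open half-plane.

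If $S_g$ is bounded by a line that is not parallel to $\ker\lambda_w$, then this line enters $\{\lambda_w>0\}$. The third property then forces
\begin{equation}\label{equ:rigid}
S_{gw}=S_{gw^{-1}}=S_g .
\end{equation}

Assume that $S_I\neq S_z$. These sets agree on $\{\lambda_z\geq0\}$, so one of them, say $S_g$, is not trivial. By \eqref{equ:rigid} with $w=z$, its boundary line is parallel to $\ker\lambda_z$. This line is then parallel neither to $\ker\lambda_x$ nor to $\ker\lambda_y$. Applying \eqref{equ:rigid} repeatedly with $w=x$ and $w=y$ gives $S_h=S_g$ for all $h\in U$. In particular $S_I=S_z$, a contradiction.

Thus $S_I=S_z$ for almost every cut, and $\delta((I,t),(z,t))=0$ for all $t$. This contradicts (c), so $\cC$ does not embed into $L^1$.

Finally, for $m>5$ the Hilbert domain $\cC\times(-1,1)^{m-5}$ contains $\cC$ isometrically, and so it does not embed into $L^1$ either.
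\end{proof}

\end{document}
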